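\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bW{\mathbb{W}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Exponentially accelerated schemes]{Exponentially accelerated finite difference schemes for linear stochastic partial differential equations}
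\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the remainder in the Gy\"ongy--Krylov expansion of finite difference approximations to parabolic stochastic PDEs depends on the order of the expansion. As a consequence, Richardson's method with growing order converges exponentially if the coefficients and free terms are analytic in space, at positive times even for distributional initial values. For every Gevrey class we find the optimal rate in terms of the finest mesh, the number of unknowns and the size of the weights.
\end{abstract}

\maketitle

\section{Introduction}

Linear parabolic stochastic partial differential equations (SPDEs), such as the Zakai equation of filtering theory, are often solved by replacing the space derivatives with finite differences of mesh $h$. The resulting approximation $u^h$ of the solution $u$ is usually of low order in $h$, see \cite{Y}. Gy\"ongy and Krylov \cite{GK} proved that for sufficiently smooth nondegenerate equations
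$$
u^h=u+hv^{(1)}+\dots+h^{k-1}v^{(k-1)}+O(h^k)
$$
in the mean square of the supremum norm, so that a suitable mixture of $k$ approximations has order $k$. In that theorem $k$ is fixed, and the convergence it yields is algebraic, however smooth the equation is. Here we ask for the best that extrapolation can achieve.

Our basic result is Theorem \ref{thm main}. Under the hypotheses of \cite{GK} it bounds the remainder by $(N|h|)^k$ times the bound assumed for the derivatives of order $k+[d/2]+2$, with $N$ \emph{independent of $k$}. One may therefore let $k\to\infty$. If the coefficients and data are analytic in space and $h$ is small and fixed, then the extrapolation from the meshes $h,h/2,h/3,\dots,h/k$ converges geometrically in $k$ (Theorem \ref{thm acc}). Away from $t=0$ no smoothness of the initial value is needed, provided that its high frequencies are cut off (Theorem \ref{thm rough}).

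More generally, for the Gevrey class of index $s\geq1$ in dimension $d$ we obtain the errors
\begin{equation}\label{rates}
\exp(-cn^{1/s}),\qquad \exp(-cW^{1/(sd+1)}),\qquad \exp(-c(nB)^{1/(s+1)}).
\end{equation}
The first is achieved with meshes not finer than $1/n$, the second with $W$ unknowns per unit volume in total, and the third with meshes not finer than $1/n$ and weights of total size at most $e^B$, where $10\leq B\leq n^{1/s}$ (Theorem \ref{thm upper}). Up to the value of $c$, all three rates are optimal among all mixtures whose meshes are reciprocals of integers (Theorem \ref{thm lower}).

Extrapolation to the limit goes back to Richardson \cite{Ri}. The results of \cite{GK} have been extended to degenerate SPDEs in \cite{G}, to $L_p$ spaces in \cite{GG}, to time discretized equations in \cite{H} and to finite elements in \cite{GM}; for deterministic degenerate equations see \cite{GK2}. In all these papers the order is fixed. Extrapolation with growing order is studied in \cite{LP} and \cite{O} under hypotheses on the dependence of the approximation on $h$. It is used in \cite{Ch} and \cite{LKW} for splitting methods, and \cite{LKW} treats exponentials of bounded operators, for which the expansions converge, and constructs well conditioned weights for integer step numbers. That exponential accuracy can force exponential ill-conditioning was shown in \cite{PTK} for approximation from equispaced samples. The third rate in \eqref{rates} is a result of the same kind. To our knowledge the rates \eqref{rates} and their optimality are new also for deterministic parabolic equations.

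From \cite{GK} we take the equations for the coefficients $v^{(j)}$ and for the remainder, as well as the stability of the scheme in one fixed Sobolev space. To these we add energy estimates in rescaled Sobolev norms whose constants do not depend on the number of derivatives. Rough initial values are handled by time dependent exponential Fourier weights in the manner of Foias and Temam \cite{FT}; see \cite{LW} for an analytic smoothing estimate for backward SPDEs. The lower bounds use Prony's device of annihilating exponentials by shifts. The main point there is that an accurate mixture cannot put very large weights on coarse grids, which we deduce from aliasing and the divisor bound.

As in \cite{GK}, time is not discretized. We do not determine the best constants $c$ in \eqref{rates}, and the lower bounds concern linear mixtures only.

We end with some notation. The number $T\in(0,\infty)$ is fixed, and $l=[d/2]+1$. We are given a complete probability space with a complete filtration $(\cF_t)$, its predictable $\sigma$-field $\cP$, and independent $(\cF_t)$-Wiener processes $w^r$, $r\geq1$. Repeated indices $\alpha,\beta\in\{0,\dots,d\}$ and $r$ are summed. Let $D_i=\partial/\partial x^i$, and let $D_0$ be the identity. By $D^q\phi$ we mean the array of all $D_{i_1}\cdots D_{i_q}\phi$ with $1\leq i_1,\dots,i_q\leq d$, and $|D^q\phi|$ is its Euclidean norm, also for $l_2$-valued $\phi$. The norm and scalar product of $L_2(\bR^d)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Thus $\|D^q\phi\|=\||\xi|^q\hat\phi\|$, where $\hat\phi$ is the unitary Fourier transform. The Sobolev space $W^q_2$ has the norm $\|\phi\|_q=(\sum_{i\leq q}\|D^i\phi\|^2)^{1/2}$, its dual is $W^{-q}_2$, and $\bW^q_2=L_2(\Omega\times[0,T],\cP,W^q_2)$. Elements of $W^l_2$ are identified with their bounded continuous versions. Finally,
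$$
\tn{v}=\Big(E\sup_{t\leq T}\sup_{x\in\bR^d}|v_t(x)|^2\Big)^{1/2}.
$$

\section{Formulation of the main results}

The problem to be solved on $[0,T]\times\bR^d$ is
\begin{equation}\label{spde}
du_t=(\cL_tu_t+f_t)\,dt+(\cM^r_tu_t+g^r_t)\,dw^r_t,\qquad u_0=\psi,
\end{equation}
where $\cL=a^{\alpha\beta}D_\alpha D_\beta$ and $\cM^r=b^{\alpha r}D_\alpha$. Let $\Lambda\subset\bR^d$ be a finite set with $0\in\Lambda$, and $\Lambda_0=\Lambda\setminus\{0\}$. For $\lambda\in\Lambda_0$ and $h\neq0$ put
$$
\delta_{h,\lambda}\phi(x)=h^{-1}(\phi(x+h\lambda)-\phi(x)),\qquad \delta_{0,\lambda}=\lambda\cdot D,
$$
and let $\delta_{h,0}$ be the identity for all $h\in\bR$. The scheme is
\begin{equation}\label{scheme}
du^h_t=(L^h_tu^h_t+f_t)\,dt+(M^{h,r}_tu^h_t+g^r_t)\,dw^r_t,\qquad u^h_0=\psi,
\end{equation}
where
$$
L^h=\sum_{\lambda,\mu\in\Lambda}\ga^{\lambda\mu}\delta_{h,\lambda}\delta_{-h,\mu},\qquad
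M^{h,r}=\sum_{\lambda\in\Lambda}\gb^{\lambda r}\delta_{h,\lambda}.
$$
The coefficients $a^{\alpha\beta}=a^{\beta\alpha}$ and $\ga^{\lambda\mu}$ are real, $b^\alpha$ and $\gb^\lambda$ are $l_2$-valued, and all of them are $\cP\times\cB(\bR^d)$-measurable. The initial value $\psi$ is $\cF_0$-measurable, and $f$, $g$ are predictable. We call the scheme \emph{symmetric} if $L^{-h}=L^h$ and $M^{-h}=M^h$, as is the case for the central differences of \cite[Example 2.2]{GK}.

\begin{assumption}\label{as par}
We have $L^0=\cL$ and $M^{0,r}=\cM^r$. For some $\kappa>0$, all $(\omega,t,x)$ and all real $z_i$, $z_\lambda$,
$$
\sum_{i,j=1}^d(2a^{ij}-b^{ir}b^{jr})z_iz_j\geq\kappa\sum_{i=1}^dz_i^2,\quad
\sum_{\lambda,\mu\in\Lambda_0}(2\ga^{\lambda\mu}-\gb^{\lambda r}\gb^{\mu r})z_\lambda z_\mu\geq\kappa\sum_{\lambda\in\Lambda_0}z_\lambda^2 .
$$
\end{assumption}

Let $m\geq l$ be an integer, let $\cK\geq0$, and let $K_0,\dots,K_{m+1}\geq1$ be numbers such that $(K_i/i!)^{1/i}$ is nondecreasing in $i\geq1$. The last requirement is only a normalization, since it can be met by enlarging the $K_i$.

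\begin{assumption}\label{as smooth}
(i) The coefficients $a^{\alpha\beta}$, $\ga^{\lambda\mu}$, $\gb^\lambda$ have continuous derivatives in $x$ of orders $i\leq m$, and $b^\alpha$ of orders $i\leq m+1$. For these $i\geq0$ each coefficient $\gc$ satisfies $|D^i\gc|\leq K_i$.

(ii) Each of the quantities
$$
E\|D^i\psi\|^2,\quad E\int_0^T\|D^ig_t\|^2\,dt\quad(i\leq m+1),\qquad E\int_0^T\|D^if_t\|^2\,dt\quad(i\leq m)
$$
is at most $K_i^2\cK^2$.
\end{assumption}

We rely on two known facts. For the first see \cite{Kr}, \cite{R} and \cite[Theorem 2.1]{GK}. The second is contained in \cite[Theorem 3.2]{GK}.

\begin{theorem}\label{thm known}
Let Assumptions \ref{as par} and \ref{as smooth} (i) hold.

(i) Let $2\leq q\leq m+1$, $E\|\psi\|_q^2<\infty$, $f\in\bW^{q-1}_2$ and $g\in\bW^q_2$. Then \eqref{spde} has a unique solution $u\in\bW^{q+1}_2$. It is continuous in $W^q_2$, and
$$
E\sup_{t\leq T}\|u_t\|_q^2\leq N_qE\Big(\|\psi\|_q^2+\int_0^T(\|f_t\|_{q-1}^2+\|g_t\|_q^2)\,dt\Big),
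$$
where $N_q$ depends only on $q,d,\kappa,T$ and the bounds for the coefficients. If $a$ and $b$ have bounded derivatives of every order, this is true for all integers $q$.

(ii) Let $h\neq0$, $E\|\psi\|_l^2<\infty$ and $f,g\in\bW^l_2$. Then \eqref{scheme} has a unique continuous $W^l_2$-valued solution, and with $N=N(d,\Lambda,\kappa,T,K_0,\dots,K_l)$
$$
E\sup_{t\leq T}\|u^h_t\|_l^2\leq NE\Big(\|\psi\|_l^2+\int_0^T(\|f_t\|_l^2+\|g_t\|_l^2)\,dt\Big).
$$
\end{theorem}

In practice $\Lambda\subset\bZ^d$. Then the restriction of $u^h$ to $h\bZ^d$ is the square summable solution of the system of It\^o equations which \eqref{scheme} defines on that grid, cf.\ \cite[Section 4]{GK}. To pass from a grid to $\bR^d$ we use local interpolation. Given $x\in\bR^d$, take $x_0\in h\bZ^d$ with $x-x_0\in|h|[-\frac12,\frac12)^d$. We denote by $I_{h,k}\phi(x)$ the value at $x$ of the polynomial of degree at most $2k$ in each variable which agrees with $\phi$ on $x_0+h\{-k,\dots,k\}^d$.

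\begin{theorem}\label{thm main}
Let $k\geq1$ be an integer, and let Assumptions \ref{as par} and \ref{as smooth} hold with $m=k+l$. Then there are continuous random fields $v^{(0)}=u,v^{(1)},\dots,v^{(k-1)}$, independent of $h$, such that for all $h\neq0$
\begin{equation}\label{main}
\tn{u^h-\textstyle\sum_{j<k}h^jv^{(j)}}+\tn{I_{h,k}u^h-\textstyle\sum_{j<k}h^jv^{(j)}}\leq(N|h|)^kK_{m+1}\cK .
\end{equation}
The constant $N$ depends only on $d,\Lambda,\kappa,T,K_0,\dots,K_l$, and not on $k$.
\end{theorem}

Since $k+l$ is the least integer exceeding $k+d/2$, this contains \cite[Theorem 2.2]{GK}, where our $k$ is called $k+1$. We apply it to Gevrey classes. The case $s=1$ below is that of analytic functions. No regularity in $t$ or $\omega$ is required.

\begin{assumption}\label{as gevrey}
For some $s\geq1$ and $K\geq1$, Assumption \ref{as smooth} holds for every $m$, with the same $\cK$, with $K_0=K$, and with $K_i=K^i(i!)^s$ for $i\geq1$.
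\end{assumption}

In the rest of this section $N\geq1$ and $c>0$ depend only on $d,\Lambda,\kappa,T,K,s$. As $(k+l+1)!\leq(Nk)^k$, under Assumptions \ref{as par} and \ref{as gevrey} estimate \eqref{main} gives
\begin{equation}\label{gevrey}
\tn{I_{h,k}u^h-\textstyle\sum_{j<k}h^jv^{(j)}}\leq(Nk^s|h|)^k\cK\qquad\text{for all }k\geq1,\ h\neq0 .
\end{equation}
Using the classical weights for the harmonic sequence of meshes, define
\begin{align*}
\bar u^{h,k}&=\sum_{j=1}^k\bar\gamma_jI_{h/j,k}u^{h/j},&
\bar\gamma_j&=\prod_{i\neq j}\frac j{j-i}=\frac{(-1)^{k-j}j^k}{j!\,(k-j)!},\\
\tilde u^{h,k}&=\sum_{j=1}^k\tilde\gamma_jI_{h/j,2k}u^{h/j},&
\tilde\gamma_j&=\prod_{i\neq j}\frac{j^2}{j^2-i^2}=\frac{2(-1)^{k-j}j^{2k}}{(k-j)!\,(k+j)!},
\end{align*}
where $i$ runs from $1$ to $k$. At the points of $h\bZ^d$ the interpolation operators can be omitted.

\begin{theorem}\label{thm acc}
Under Assumptions \ref{as par} and \ref{as gevrey}, for all $k\geq1$ and $h\neq0$,
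\begin{equation}\label{acc}
\tn{\bar u^{h,k}-u}\leq(Nk^{s-1}|h|)^k\cK .
\end{equation}
If the scheme is symmetric, then also
\begin{equation}\label{accsym}
\tn{\tilde u^{h,k}-u}\leq(Nk^{s-1}|h|)^{2k}\cK .
\end{equation}
\end{theorem}

\begin{proof}
By Lagrange's formula $\sum_j\bar\gamma_jP(h/j)=P(0)$ for polynomials $P$ of degree less than $k$. Hence \eqref{acc} follows from \eqref{gevrey} and
$$
\sum_j|\bar\gamma_j|j^{-k}\leq2^k/k!\leq(2e/k)^k .
$$
For a symmetric scheme $u^h=u^{-h}$. Writing \eqref{gevrey} with $2k$ in place of $k$ and averaging over $\pm h$, we may therefore drop the odd powers. It remains to note that $\sum_j\tilde\gamma_jP(h^2/j^2)=P(0)$ for the same $P$, and that $\sum_j|\tilde\gamma_j|j^{-2k}\leq4^k/(2k)!\leq(e/k)^{2k}$.
\end{proof}

\begin{remark}
Let $s=1$ and $N|h|<\vartheta<1$. By \eqref{acc} and the Borel--Cantelli lemma, almost surely $\sup_{t,x}|\bar u^{h,k}-u|=O(\vartheta^k)$ as $k\to\infty$.
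\end{remark}

The next theorem removes the smoothness of $\psi$. It covers, for instance, initial values which are probability measures.

\begin{theorem}\label{thm rough}
Let Assumptions \ref{as par} and \ref{as gevrey} hold, except that of $\psi$ we require only $E\|\psi\|_{-m_0}^2\leq\cK^2$ for an integer $m_0\geq0$. In the definition of $\bar u^{h,k}$ start all the schemes from the function with Fourier transform $1_{|\xi|<k^s}\hat\psi$. Then for $t_0\in(0,T]$, $k\geq1$ and $h\neq0$
$$
\Big(E\sup_{t_0\leq t\leq T}\sup_{x\in\bR^d}|\bar u^{h,k}_t(x)-u_t(x)|^2\Big)^{1/2}\leq N'\big((Nk^{s-1}|h|)^k+e^{-ck}\big)\cK,
$$
where $N'$ depends only on $t_0$, $m_0$ and the same parameters as $N$.
\end{theorem}

We turn to optimality. By a \emph{mixture} we mean a finite set $J\subset\bZ\setminus\{0\}$ together with real weights $\gamma_\nu$, $\nu\in J$, to be assigned to the meshes $1/\nu$. For integers $n,W\geq1$ we consider three constraints, each with its own exponent $\Phi$:
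$$
\begin{array}{lll}
\text{(a)}&\max_J|\nu|\leq n,&\Phi=n^{1/s};\\[3pt]
\text{(b)}&\sum_J|\nu|^d\leq W,&\Phi=W^{1/(sd+1)};\\[3pt]
\text{(c)}&\max_J|\nu|\leq n,\ \ \sum_J|\gamma_\nu|\leq e^B,\ \ 10\leq B\leq n^{1/s},\quad&\Phi=(nB)^{1/(s+1)}.
\end{array}
$$
The sum in (b) is the total number of unknowns per unit volume. The sum in (c) is the factor by which errors in the computed grid values can be amplified.

\begin{theorem}\label{thm upper}
Let Assumptions \ref{as par} and \ref{as gevrey} hold. For each of the constraints {\rm(a)}, {\rm(b)}, {\rm(c)} there are a mixture satisfying it and an integer $k\geq1$, both depending only on the constraint and on $d,\Lambda,\kappa,T,K,s$, such that
$$
\tn{\textstyle\sum_{\nu\in J}\gamma_\nu I_{1/\nu,k}u^{1/\nu}-u}\leq Ne^{-c\Phi}\cK .
$$
\end{theorem}

These rates cannot be improved even at a single point for the simplest equation. Take the heat equation $du=\Delta u\,dt$ and the symmetric scheme $L^h=\sum_{i=1}^d\delta_{h,e_i}\delta_{-h,e_i}$, where $(e_i)$ is the standard basis. For a given mixture set
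$$
\cE=\sup_\psi\sup_{t\leq T}\Big|u_t(0)-\sum_{\nu\in J}\gamma_\nu u^{1/\nu}_t(0)\Big|,
$$
where $\psi$ runs over the nonrandom functions with $\|D^i\psi\|\leq(i!)^s$ for all $i\geq0$. Assumptions \ref{as par} and \ref{as gevrey} hold here with $K=\cK=1$.

\begin{theorem}\label{thm lower}
There is a constant $C=C(d,s,T)$ such that every mixture satisfying {\rm(a)}, {\rm(b)} or {\rm(c)} has $\cE\geq e^{-C\Phi}$, with the corresponding $\Phi$. Moreover, if $k\geq1$ is an integer and $J$ has at most $k$ elements, then
\begin{equation}\label{few}
\cE\geq e^{-Ck}\prod_{\nu\in J}\min(1,k^s/|\nu|)^2 .
\end{equation}
\end{theorem}

\begin{remark}
Let $1/h$ be a positive integer. If $k^{s-1}h\leq1$, then \eqref{few} gives $\cE\geq(e^{-C}k^{s-1}h)^{2k}$ for $\tilde u^{h,k}$. So \eqref{accsym} is sharp, and the constant $N$ in \eqref{main} and \eqref{gevrey} cannot be replaced with a sequence $N_k\to0$. For the meshes $2^{-j}h\geq1/n$ used in \cite{GK} we have $|J|\leq1+\log_2n$, and \eqref{few} gives $\cE\geq\exp(-C'\log^2n)$ for $n\geq2$, whatever the weights are. Thus the rates \eqref{rates} require a denser sequence of meshes.
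\end{remark}

\begin{example}
Theorem \ref{thm acc} is false if $\kappa=0$ is allowed. Let $d=1$ and consider
$$
du=\tfrac12(\sin x\,D)^2u\,dt+\sin x\,Du\,dw,\qquad\psi(x)=e^{-x^2}.
$$
For $|x|<\pi$ the solution is $u_t(x)=\psi(2\arctan(e^{w_t}\tan(x/2)))$. Let $1/h$ be a positive integer and $n=k/h\geq2$. On $[0,1/(2n))$ the function $P=\bar u^{h,k}_T$ is a polynomial of degree at most $2n$. If $|P-u_T|\leq1/4$ there, then $|P'|\leq20n^3$ by Markov's inequality for polynomials, and since $u_T(0)=1$ we get $u_T(n^{-3}/100)\geq0.3$. But on the event $\{e^{w_T}\geq200n^3\}$ we have $u_T(n^{-3}/100)\leq e^{-\pi^2/4}<0.1$. Hence $\tn{\bar u^{h,k}-u}\geq\exp(-C'\log^2n)$ for any scheme, although the coefficients and $\psi$ are analytic.
\end{example}

\section{Auxiliary facts}\label{sec aux}

In this section and the next one the hypotheses of Theorem \ref{thm main} are in force. The letter $N$ denotes constants depending only on $d,\Lambda,\kappa,T,K_0,\dots,K_l$. With a number $\varepsilon\in(0,1/2]$, which will be chosen in Lemma \ref{lem energy}, set
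$$
\rho=\frac{m+1}\varepsilon\Big(\frac{K_{m+1}}{(m+1)!}\Big)^{1/(m+1)}\geq1 .
$$
The monotonicity of $(K_i/i!)^{1/i}$ and the inequality $i^i\leq e^ii!$ give
\begin{equation}\label{rho}
\binom{m+1}iK_i\leq(\varepsilon\rho)^i\quad(1\leq i\leq m+1),\qquad\rho^{m+1}\leq(e/\varepsilon)^{m+1}K_{m+1}.
\end{equation}
Introduce the norms
$$
\|\phi\|_{q,\rho}^2=\sum_{j=0}^q\rho^{-2j}\|D^j\phi\|^2,\qquad X_q(\phi)^2=\|\phi\|_{q,\rho}^2+\|D\phi\|_{q,\rho}^2 .
$$
The scalar product $(\cdot,\cdot)_{q,\rho}$ of the first one extends to $W^{q+1}_2\times W^{q-1}_2$ by integration by parts. Clearly,
\begin{equation}\label{shift}
\|D^i\phi\|_{q,\rho}\leq\rho^i\|\phi\|_{q+i,\rho},\qquad\|\phi\|_{q+1}\leq\rho^qX_q(\phi).
\end{equation}
We write $[D^j,\gc]\phi=D^j(\gc\phi)-\gc D^j\phi$.

\begin{lemma}\label{lem comm}
Let $\gc$ be one of the coefficients and $1\leq q\leq m$, or let $\gc=b^\alpha$ and $q=m+1$. Then for $\phi\in W^q_2$
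$$
\sum_{j=1}^q\rho^{-2j}\|[D^j,\gc]\phi\|^2\leq4\varepsilon^2\|\phi\|_{q,\rho}^2,\qquad\|\gc\phi\|_{q,\rho}\leq2K_0\|\phi\|_{q,\rho}.
$$
\end{lemma}

\begin{proof}
By the Leibniz rule $|[D^j,\gc]\phi|\leq\sum_{i=1}^j\binom ji|D^i\gc|\,|D^{j-i}\phi|$. So \eqref{rho} yields
$$
\rho^{-j}\|[D^j,\gc]\phi\|\leq\sum_{i=1}^j\varepsilon^i\rho^{-(j-i)}\|D^{j-i}\phi\| .
$$
Young's inequality for convolutions and $\sum_{i\geq1}\varepsilon^i\leq2\varepsilon$ give the first assertion. The second follows, as $K_0+2\varepsilon\leq2K_0$.
\end{proof}

For a process $v$ put
$$
[v]_q^2=E\sup_{t\leq T}\|v_t\|_{q,\rho}^2+E\int_0^TX_q(v_t)^2\,dt .
$$

\begin{lemma}\label{lem energy}
One can choose $\varepsilon=\varepsilon(d,\kappa,K_0)$ so that for $2\leq q\leq m+1$ and any $\psi,f,g$ as in Theorem \ref{thm known} (i) the solution $v$ of \eqref{spde} satisfies
$$
[v]_q^2\leq NE\|\psi\|_{q,\rho}^2+NE\int_0^TY_q(f_t,g_t)^2\,dt,
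$$
where $Y_q(f,g)=\|f\|_{-1}+\rho^{-1}\|f\|_{q-1,\rho}+\|g\|_{q,\rho}$.
\end{lemma}

\begin{proof}
Integration by parts and Assumption \ref{as par} give the usual inequality
\begin{equation}\label{coerc}
2(\phi,\cL\phi)+\|\cM\phi\|^2\leq-\tfrac\kappa2\|\phi\|_1^2+N\|\phi\|^2 .
\end{equation}
Let $\phi\in C_0^\infty$ and $X=X_q(\phi)$. For $1\leq j\leq q$, in the sense of distributions,
$$
D^j\cL\phi=\cL D^j\phi+(Da^{\alpha\beta})\otimes D_\alpha D_\beta D^{j-1}\phi+D\big([D^{j-1},a^{\alpha\beta}]D_\alpha D_\beta\phi\big).
$$
We pair this with $\rho^{-2j}D^j\phi$ and sum over $j$. Since
$$
\|D_\alpha D_\beta D^{j-1}\phi\|\leq\|D^j\phi\|_1+\|D^{j-1}\phi\|,
$$
the second term contributes at most $N\|\phi\|_{q,\rho}X$. In the third term we integrate by parts and use $\|\Delta D^{j-1}\phi\|=\|D^{j+1}\phi\|$. By Lemma \ref{lem comm} and \eqref{shift} its contribution is at most
$$
2\varepsilon\rho^{-1}X\sum_{\alpha,\beta}\|D_\alpha D_\beta\phi\|_{q-1,\rho}\leq2(d+1)^2\varepsilon X^2 .
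$$
Lemma \ref{lem comm} also gives
$$
\|\cM\phi\|_{q,\rho}\leq\Big(\sum_{j=0}^q\rho^{-2j}\|\cM D^j\phi\|^2\Big)^{1/2}+2(d+1)\varepsilon X,
$$
and the first term on the right is at most $(d+1)K_0X$. Applying \eqref{coerc} to the components of $D^j\phi$, $0\leq j\leq q$, and taking $\varepsilon$ small, we obtain
$$
2(\phi,\cL\phi)_{q,\rho}+\|\cM\phi\|_{q,\rho}^2\leq-\tfrac\kappa4X^2+N\|\phi\|_{q,\rho}^2 .
$$
By density this holds on $W^{q+1}_2$. Furthermore,
$$
|(\phi,f)_{q,\rho}|\leq\|\phi\|_1\|f\|_{-1}+\sum_{j=1}^q\rho^{-2j}\|D^{j+1}\phi\|\,\|D^{j-1}f\|\leq XY_q(f,0).
$$
Write $X_t=X_q(v_t)$ and $Y_t=Y_q(f_t,g_t)$. It\^o's formula for the square of the norm (see \cite{R}) now yields
\begin{equation}\label{ito}
d\|v_t\|_{q,\rho}^2\leq\big(-\tfrac\kappa8X_t^2+N\|v_t\|_{q,\rho}^2+NY_t^2\big)\,dt+d\mathfrak m_t,
\end{equation}
where $\mathfrak m$ is a martingale with $d\langle\mathfrak m\rangle_t\leq N\|v_t\|_{q,\rho}^2(X_t^2+Y_t^2)\,dt$. All expectations below are finite by Theorem \ref{thm known}. Taking expectations in \eqref{ito} and using Gronwall's lemma, we get the required bound for $E\int_0^TX_t^2\,dt$. By the Davis inequality
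$$
E\sup_{t\leq T}|\mathfrak m_t|\leq\tfrac12E\sup_{t\leq T}\|v_t\|_{q,\rho}^2+NE\int_0^T(X_t^2+Y_t^2)\,dt,
$$
and then \eqref{ito} gives the bound for the supremum.
\end{proof}

From now on $\varepsilon$ is fixed. For $h\in\bR$ and all $\lambda\in\Lambda$, including $\lambda=0$, we have $\delta_{h,\lambda}\phi(x)=\int_0^1\delta_{0,\lambda}\phi(x+\theta h\lambda)\,d\theta$. Accordingly, the Taylor coefficients of $L^h$ and $M^{h,r}$ at $h=0$ are
\begin{align*}
\cL^{(i)}&=\frac1{i!}\sum_{\lambda,\mu\in\Lambda}\ga^{\lambda\mu}\int_0^1\!\!\int_0^1((\theta_1\lambda-\theta_2\mu)\cdot D)^i\,d\theta_1d\theta_2\;\delta_{0,\lambda}\delta_{0,\mu},\\
\cM^{(i)r}&=\frac1{(i+1)!}\sum_{\lambda\in\Lambda}\gb^{\lambda r}(\lambda\cdot D)^i\delta_{0,\lambda}.
\end{align*}
In particular $\cL^{(0)}=\cL$ and $\cM^{(0)}=\cM$. Put $\vartheta=2\max_\Lambda|\lambda|$. For $|y|\leq\vartheta$, the Taylor remainder of order $p$ in $h$ of $\phi(\cdot+hy)$ has $L_2$ norm at most $\vartheta^p|h|^p\|D^p\phi\|/p!$. Since $\vartheta^p/p!\leq e^\vartheta$, for all $p\geq1$
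\begin{equation}\label{taylor}
\Big\|\Big(L^h-\sum_{i<p}h^i\cL^{(i)}\Big)\phi\Big\|_l+\Big\|\Big(M^h-\sum_{i<p}h^i\cM^{(i)}\Big)\phi\Big\|_l\leq N|h|^p\|\phi\|_{l+p+2}.
\end{equation}

Following \cite{GK}, we set $v^{(0)}=u$ and determine $v^{(1)},\dots,v^{(k-1)}$ successively from
\begin{equation}\label{system}
dv^{(j)}=\sum_{i=0}^j\cL^{(i)}v^{(j-i)}\,dt+\sum_{i=0}^j\cM^{(i)r}v^{(j-i)}\,dw^r,\qquad v^{(j)}_0=0 .
\end{equation}

\begin{lemma}\label{lem system}
For $0\leq j<k$ the process $v^{(j)}$ is well defined, belongs to $\bW^{m+2-j}_2$ and is continuous in $W^{m+1-j}_2$. The numbers $V_j=\rho^{-j}[v^{(j)}]_{m+1-j}$ satisfy $\sum_{j<k}V_j\leq N^k\cK$.
\end{lemma}

\begin{proof}
By \eqref{rho} we have $K_i\leq(\rho/2)^i$ for $1\leq i\leq m+1$. So Assumption \ref{as smooth} (ii) and Lemma \ref{lem energy} give $V_0\leq N\cK$.

Let $2\leq q\leq m$, $i\geq1$, $|y|\leq\vartheta$ and $\chi=(y\cdot D)^i\delta_{0,\mu}\phi/i!$. By \eqref{shift}, $\|\chi\|_{q,\rho}\leq N\rho^iX_{q+i}(\phi)$. Since $\ga^{\lambda\mu}$ and its gradient are bounded, $\|\ga^{\lambda\mu}\delta_{0,\lambda}\chi\|_{-1}\leq N\|\chi\|$. By Lemma \ref{lem comm} and \eqref{shift},
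$$
\rho^{-1}\|\ga^{\lambda\mu}\delta_{0,\lambda}\chi\|_{q-1,\rho}+\|\gb^\mu\chi\|_{q,\rho}\leq N\|\chi\|_{q,\rho}.
$$
Consequently,
$$
Y_q(\cL^{(i)}\phi,\cM^{(i)}\phi)\leq N\rho^iX_{q+i}(\phi).
$$
Suppose that $v^{(0)},\dots,v^{(j-1)}$ have the stated regularity. We apply Theorem \ref{thm known} (i) and Lemma \ref{lem energy} to \eqref{system} with $q=m+1-j$, regarding the terms with $i\geq1$ as free terms. This produces $v^{(j)}$ and shows that
$$
[v^{(j)}]_{m+1-j}\leq N\sum_{i=1}^j\rho^i[v^{(j-i)}]_{m+1-(j-i)}.
$$
That is, $V_j\leq N(V_0+\dots+V_{j-1})$, whence $\sum_{j<k}V_j\leq(N+1)^{k-1}V_0$.
\end{proof}

The remaining two lemmas concern polynomials.

\begin{lemma}\label{lem interp}
We have $\sup|I_{h,k}\phi|\leq(3+\log k)^d\sup|\phi|$, and for $1\leq p\leq k$
$$
\sup|I_{h,k}\phi-\phi|\leq N^k|h|^p\sup|D^p\phi| .
$$
\end{lemma}

\begin{proof}
For $|y|\leq1/2$ the Lagrange basis polynomials $\ell_i$ of the nodes $-k,\dots,k$ satisfy $|\ell_0(y)|\leq1$ and, for $i\neq0$,
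$$
|\ell_i(y)|=\frac{|y|}{|y-i|}\,\frac{\prod_{j=1}^k(j^2-y^2)}{(k-i)!\,(k+i)!}\leq\frac1{2|i|-1}.
$$
Thus $\sum_i|\ell_i(y)|\leq3+\log k$, which proves the first estimate. For the second, subtract from $\phi$ its Taylor polynomial of degree $p-1$ at $x$, which $I_{h,k}$ reproduces. The nodes lie within distance $2k\sqrt d\,|h|$ of $x$, and $(2k\sqrt d)^p/p!\leq e^{2k\sqrt d}$.
\end{proof}

\begin{lemma}\label{lem weights}
Let $k,n\geq1$ be integers and $1200k\leq H\leq n/200$. There are real numbers $\gamma_\nu$, indexed by the integers $\nu$ with $H/5\leq|\nu|\leq n$, such that $\sum\gamma_\nu P(1/\nu)=P(0)$ for all polynomials $P$ of degree less than $k$, and
$$
\sum|\gamma_\nu|\leq\exp(9+192kH/n).
$$
\end{lemma}

\begin{proof}
Let $Z$ be the set of the points $H/\nu$, and put $y=H/n$, $\eta=1/(24k)$. By the Hahn--Banach theorem it is enough to show that $|P(0)|\leq\exp(9+192ky)$ for real $P$ of degree less than $k$ with $|P|\leq1$ on $Z$. The positive points of $Z$ run from $y$ to beyond $4$, with gaps at most $25/H\leq\eta/2$.

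Let $Q(x)=P(x)(x^{-1}\sin x)^{2k}$ and $M=\max_\bR|Q|$. By Chebyshev's bound, for $|x|\geq1$,
$$
|P(x)|\leq(2|x|)^k\max_{[-1,1]}|P|\leq(2|x|/\sin^21)^kM,
$$
so that $|Q(x)|\leq(3/|x|)^kM$. Hence $M=|Q(x_*)|$ for some $|x_*|\leq3$, and by symmetry we may assume that $x_*\geq0$. Put $p=\lceil y/\eta\rceil$. For $0\leq i<p$ the interval $x_*+y+[i\eta,(i+\frac12)\eta]$ lies in $[y,4]$, so it contains a point $x_i\in Z$. We have $|x_i-x_*|\leq2p\eta$ and $|x_i-x_j|\geq|i-j|\eta/2$.

The function $Q$ is entire of exponential type $2k$. Bernstein's inequality \cite[Theorem 11.1.2]{Bo} therefore gives $|Q^{(p)}|\leq(2k)^pM$ on $\bR$. Interpolating $Q$ at the points $x_i$, where $|Q|\leq1$, we get
$$
M\leq\sum_{i=0}^{p-1}\frac{(4p)^{p-1}}{i!\,(p-1-i)!}+\frac{(2p\eta)^p}{p!}(2k)^pM\leq e^{8p}+(e/6)^pM .
$$
Thus $|P(0)|\leq M\leq2e^{8p}$, and $p\leq1+24ky$.
\end{proof}

\section{Proof of Theorem \ref{thm main}}

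Put $z=u^h-\sum_{j<k}h^jv^{(j)}$. This is a continuous $W^l_2$-valued process. By \eqref{spde}, \eqref{scheme} and \eqref{system},
$$
dz=(L^hz+F)\,dt+(M^{h,r}z+G^r)\,dw^r,\qquad z_0=0,
$$
where
$$
F=\sum_{j<k}h^j\Big(L^h-\sum_{i<k-j}h^i\cL^{(i)}\Big)v^{(j)},\quad
G=\sum_{j<k}h^j\Big(M^h-\sum_{i<k-j}h^i\cM^{(i)}\Big)v^{(j)}.
$$
We use \eqref{taylor} with $p=k-j$, for which $l+p+2=m+2-j$, and then \eqref{shift}:
$$
\|F\|_{\bW^l_2}+\|G\|_{\bW^l_2}\leq N|h|^k\sum_{j<k}\rho^{m+1-j}[v^{(j)}]_{m+1-j}=N|h|^k\rho^{m+1}\sum_{j<k}V_j .
$$
Theorem \ref{thm known} (ii), Sobolev's embedding and Lemma \ref{lem system} yield
\begin{equation}\label{z}
\tn z\leq(N|h|)^k\rho^{m+1}\cK .
\end{equation}

Next,
$$
I_{h,k}u^h-\sum_{j<k}h^jv^{(j)}=I_{h,k}z+\sum_{j<k}h^j(I_{h,k}v^{(j)}-v^{(j)}).
$$
Sobolev's embedding, applied to each component, gives
$$
\sup_x|D^{k-j}v^{(j)}_t|\leq N\|D^{k-j}v^{(j)}_t\|_l\leq N\rho^{m-j}\|v^{(j)}_t\|_{m-j,\rho}.
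$$
So Lemma \ref{lem interp} with $p=k-j$ bounds the $j$th summand in the norm $\tn\cdot$ by $(N|h|)^k\rho^mV_j$. The same lemma gives $\tn{I_{h,k}z}\leq N^k\tn z$. Hence both terms on the left of \eqref{main} obey a bound of the form \eqref{z}. Finally, $m+1\leq(l+2)k$, so that $\rho^{m+1}\leq N^kK_{m+1}$ by \eqref{rho}. \qed

\section{Proof of Theorem \ref{thm rough}}

Here $N$, $N'$ and $c$ denote constants with the dependence stated in Section 2. The main step is that high frequencies in the initial value have exponentially small influence at positive times.

\begin{lemma}\label{lem decay}
Let the coefficients be as in Theorem \ref{thm rough}. Let $f=g=0$, $R\geq1$, $E\|\psi\|^2<\infty$, and let $\hat\psi$ vanish outside $\{R\leq|\xi|<2R\}$. Then
$$
E\sup_{t_0\leq t\leq T}\|u_t\|^2\leq N'e^{-2cR^{1/s}}E\|\psi\|^2 .
$$
\end{lemma}

\begin{proof}
In view of Theorem \ref{thm known} (i) we may assume that $R\geq\max(2,1/t_0)$. Write $\cL=\sum_{i,j\geq1}D_ia^{ij}D_j+\tilde a^\alpha D_\alpha$, and let $\gc$ be one of $a^{ij}$, $\tilde a^\alpha$, $b^\alpha$. Then $|D^i\gc|\leq N^{i+1}(i!)^s$ for all $i$. For $p=0,1,\dots$ let $\Pi_p$ be the Fourier multiplier with symbol $1_{p\leq|\xi|<p+1}$. We first show that, in the operator norm of $L_2$,
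\begin{equation}\label{blocks}
\|\Pi_p\gc\Pi_q\|\leq Ne^{-c_0|p-q|^{1/s}}
\end{equation}
with $c_0=c_0(d,K,s)>0$. We may suppose that $X=|p-q|-1\geq1$. Fix a real Schwartz function $\chi$ with integral one whose Fourier transform is supported in $\{|\xi|\leq1/2\}$. Let $S$ be convolution with $X^d\chi(X\,\cdot)$. Iterating the inequality $\sup|(1-S)\phi|\leq NX^{-1}\sup|D\phi|$, we get, with a constant $N_1$,
$$
\sup|(1-S)^i\gc|\leq N_1(N_1i^s/X)^i\leq N_1e^{-i}\quad\text{for }i=[(X/(eN_1))^{1/s}].
$$
The Fourier transform of $\gc-(1-S)^i\gc$ is supported in $\{|\xi|\leq X/2\}$, so this function does not contribute to $\Pi_p\gc\Pi_q$. This proves \eqref{blocks}.

Let $\zeta$ be the continuous function equal to $0$ on $[0,1/4]$, equal to $1$ on $[1/2,\infty)$ and linear in between. For $0<c\leq c_0/8$ set
$$
\varphi_t(p)=cR^{1/s}\big(1-(1-t/t_0)_+\zeta(p/R)\big),\qquad A_t=\sum_{p\geq0}e^{\varphi_t(p)}\Pi_p .
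$$
Then $A_0\psi=\psi$, and $A_t=e^{cR^{1/s}}$ for $t\geq t_0$. Moreover,
\begin{gather*}
|\varphi_t(p)-\varphi_t(q)|\leq4cR^{1/s}\min(1,|p-q|/R)\leq4c|p-q|^{1/s},\\
\partial_t\varphi_t(p)\leq16cR^{1/s}p^2/(t_0R^2)\leq16cp^2 .
\end{gather*}
The first of these inequalities, \eqref{blocks} and Schur's test give
$$
\|A_t\gc A_t^{-1}-\gc\|\leq N\sum_{j\in\bZ}\big(e^{4c|j|^{1/s}}-1\big)e^{-c_0|j|^{1/s}}\leq Nc,
$$
with $N$ independent of $c$. The process $v=Au$ satisfies $dv=\cL'v\,dt+\cM'^rv\,dw^r$, $v_0=\psi$, where
$$
\cL'=A\cL A^{-1}+\sum_p\partial_t\varphi(p)\Pi_p,\qquad\cM'=A\cM A^{-1}.
$$
Since $A$ commutes with derivatives, the last two estimates and \eqref{coerc} imply
$$
2(\phi,\cL'\phi)+\|\cM'\phi\|^2\leq(Nc-\tfrac\kappa2)\|\phi\|_1^2+N\|\phi\|^2,\qquad\|\cM'\phi\|\leq N\|\phi\|_1 .
$$
Choose $c$ so that $Nc\leq\kappa/4$. The argument following \eqref{ito} then gives $E\sup_{t\leq T}\|v_t\|^2\leq NE\|\psi\|^2$, and the lemma follows.
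\end{proof}

Now let $\psi$ be as in the theorem. Put $R_j=2^jk^s$ for $j\geq0$, and write $\psi=\psi^*+\sum_j\psi^j$, where $\hat\psi^*=1_{|\xi|<k^s}\hat\psi$ and $\hat\psi^j=1_{R_j\leq|\xi|<2R_j}\hat\psi$. Let $u^*$ solve \eqref{spde} with data $(\psi^*,f,g)$, and let $y^j$ solve it with data $(\psi^j,0,0)$. By Theorem \ref{thm known} (i) with $q=-m_0$, we have $u=u^*+\sum_jy^j$.

Since $X^{i/s}/i!\leq e^{X^{1/s}}$, we have
\begin{equation}\label{band}
\|D^i\phi\|\leq X^i\|\phi\|\leq e^{sX^{1/s}}(i!)^s\|\phi\|\quad\text{if $\hat\phi=0$ for $|\xi|>X$}.
\end{equation}
Also $\|\psi^*\|\leq N'k^{sm_0}\|\psi\|_{-m_0}$. Therefore $(\psi^*,f,g)$ satisfies Assumption \ref{as gevrey} with $N'e^{(s+1)k}\cK$ in place of $\cK$, and Theorem \ref{thm acc} gives
$$
\tn{\bar u^{h,k}-u^*}\leq N'(Nk^{s-1}|h|)^k\cK .
$$

By Theorem \ref{thm known} (i), $E\sup_{t\leq T}\|y^j_t\|_{2l}^2\leq N'R_j^{4l+2m_0}\cK^2$. Combining this with Lemma \ref{lem decay} and the inequality $\sup|\phi|^2\leq N\|\phi\|\,\|\phi\|_{2l}$, we obtain
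$$
\sum_{j\geq0}\Big(E\sup_{t_0\leq t\leq T}\sup_x|y^j_t(x)|^2\Big)^{1/2}\leq N'\cK\sum_{j\geq0}R_j^{l+m_0}e^{-cR_j^{1/s}/2}\leq N'e^{-ck/4}\cK .
$$
The two estimates together prove the theorem. \qed

\section{Proof of Theorems \ref{thm upper} and \ref{thm lower}}

\begin{proof}[Proof of Theorem \ref{thm upper}]
Let $N$ be a constant for which \eqref{gevrey} and \eqref{acc} hold, and put $k=[c\Phi]$ with a small $c$. If this integer is zero, then $c\Phi<1$, and the single approximation $I_{1,1}u^1$, whose error is at most $N\cK$, is sufficient. So let $k\geq1$.

For (a) and (b) take $\bar u^{h,k}$ with $1/h=\lceil eNk^{s-1}\rceil$. Its error is at most $e^{-k}\cK$. It has $\max|\nu|\leq4Nk^s$ and $\sum|\nu|^d\leq(4N)^dk^{sd+1}$, so the constraint holds if $c$ is small.

For (c) put $H=N_1k^s$ with $N_1=\max(1200,5e^2N)$. Since $\Phi^s\leq n$ and $\Phi^{s+1}=nB$, for small $c$ we have $H\leq n/200$ and $192kH/n\leq B/10$. The weights of Lemma \ref{lem weights} then satisfy $\sum|\gamma_\nu|\leq\min(e^B,e^{9+k})$. By \eqref{gevrey} the error is at most $e^{9+k}(5Nk^s/H)^k\cK\leq e^{9-k}\cK$.
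\end{proof}

We pass to Theorem \ref{thm lower}. From now on constants depend only on $d,s,T$. Since $u^{1/\nu}=u^{-1/\nu}$, we may merge $\nu$ with $-\nu$ and assume that $J$ consists of positive integers. This preserves the constraints and does not decrease the product in \eqref{few}. Let $k$ be an integer, larger than a suitable $k_0(d,s,T)$, and put
$$
R=k^s,\quad\sigma_\nu(\xi)=\sum_{i=1}^d4\nu^2\sin^2\frac{\xi^i}{2\nu},\quad F(t,\xi)=e^{-t|\xi|^2}-\sum_{\nu\in J}\gamma_\nu e^{-t\sigma_\nu(\xi)}.
$$
The error at $(t,0)$ equals $(2\pi)^{-d/2}\int F(t,\xi)\hat\psi(\xi)\,d\xi$. Take for $\hat\psi$ a multiple of the real even function $1_{|\xi|\leq15R}F(t,\xi)$. By \eqref{band} we get
$$
\int_{|\xi|\leq15R}F(t,\xi)^2\,d\xi\leq e^{Ck}\cE^2,\qquad t\leq T .
$$
Integration in $t$ shows that every ball of radius $1/4$ in $\{|\xi|\leq15R\}$ contains a point $\xi$ with
\begin{equation}\label{good}
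\|F(\cdot,\xi)\|_{L_2(0,T)}\leq e^{Ck}\cE .
\end{equation}

\begin{lemma}\label{lem cheb}
There is $c=c(d)\in(0,1/3]$ with the following property. Let $J$ be the disjoint union of $J_0$ and $J_1$, where $|J_1|\leq k$ and $J_0\subset[1,n_0]$ for some $n_0\geq R$. Let $p\geq1$ be an integer with $p+k+1\leq TR^2$. Then
\begin{equation}\label{cheb}
\frac1{2e}\,e^{cpR/n_0}\prod_{\nu\in J_1}c^2\min(1,R/\nu)^2\leq\sum_{\nu\in J_0}|\gamma_\nu|+16^pe^{Ck}\cE .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\xi$ satisfying \eqref{good} with $R\leq|\xi|\leq2R$, and put $\tau=|\xi|^{-2}$, $z_\nu=e^{-\tau\sigma_\nu(\xi)}$. The function $x^2-4\sin^2(x/2)$ is bounded below by a positive multiple of $x^2\min(1,x^2)$, and some coordinate of $\xi$ has modulus at least $|\xi|/\sqrt d$. Hence, for a suitable $c$,
$$
1\geq z_\nu\geq e^{-1}+e^{-1}(1-\tau\sigma_\nu(\xi))\geq e^{-1}+c^2\min(1,R/\nu)^2 .
$$
Put $y=cR/n_0$. The interval $[e^{-1}+y^2,1]$ contains $z_\nu$ for $\nu\in J_0$, and its length is between $1/2$ and $1$. Let $P_0$ be its monic Chebyshev polynomial of degree $p$, and let $M$ be the maximum of $|P_0|$ on it. Then
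$$
M\geq8^{-p},\qquad|P_0(e^{-1})|\geq\tfrac12M(1+2y)^p\geq\tfrac12Me^{py}.
$$
Let $P(z)=P_0(z)\prod_{J_1}(z-z_\nu)$, and let $S$ be the shift by $\tau$ in $t$. Then
$$
P(S)F(t,\xi)=P(e^{-1})e^{-t/\tau}-\sum_{\nu\in J_0}\gamma_\nu P(z_\nu)e^{-t\sigma_\nu(\xi)}.
$$
If $\Gamma$ denotes the left-hand side of \eqref{cheb}, it follows that
$$
|P(S)F(t,\xi)|\geq M\Big(\Gamma-\sum_{\nu\in J_0}|\gamma_\nu|\Big),\qquad0\leq t\leq\tau .
$$
On the other hand, $P$ is monic with roots in $[0,1]$, so the moduli of its coefficients sum to at most $2^{p+k}$. Since $(p+k+1)\tau\leq T$, the norm of $P(S)F(\cdot,\xi)$ in $L_2(0,\tau)$ is at most $2^{p+k}e^{Ck}\cE$. This proves \eqref{cheb}, because $\tau^{-1/2}\leq2k^s$.
\end{proof}

\begin{lemma}\label{lem coarse}
Suppose that $\cE\leq1$ and that at most $k$ elements of $J$ exceed $R$. Then $\sum_{\nu\leq R}|\gamma_\nu|\leq e^{C_1k}$ with $C_1=C_1(d,s,T)$.
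\end{lemma}

\begin{proof}
Let $|\gamma_{\nu_*}|$ be the largest of the $|\gamma_\nu|$ with $\nu\leq R$, and let $L\in[R,2R]$ be a multiple of $\nu_*$. Choose $\xi=2\pi Le_1+\eta$ satisfying \eqref{good}, with $|\eta-\frac34e_1|\leq\frac14$. Write $\sigma_\nu=\sigma_\nu(\xi)$. The function $G(t)=\sum_J\gamma_\nu e^{-t\sigma_\nu}$ has norm at most $e^{Ck}$ in $L_2(0,T)$. We shall isolate its term with $\nu=\nu_*$.

Put $r_\nu=\operatorname{dist}(L,\nu\bZ)$. If $r_\nu\geq1$, then
$$
\sqrt{\sigma_\nu}\geq\tfrac2\pi\operatorname{dist}(\xi^1,2\pi\nu\bZ)\geq\tfrac2\pi(2\pi r_\nu-1)\geq3r_\nu .
$$
If $r_\nu=0$, then $\nu\leq2R$ and $\sigma_\nu=\sigma_\nu(\eta)\leq1$. The derivative of $2\nu\sin(x/(2\nu))$ in $\nu$ is $2(\sin z-z\cos z)$ with $z=x/(2\nu)$. Thus each term of $\sigma_\nu(\eta)$ is nondecreasing in $\nu\geq1$, and the first term has derivative at least $\nu^{-3}/C$. Altogether,
\begin{equation}\label{gap}
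\sigma_{\nu_*}\leq1,\qquad|\sigma_\nu-\sigma_{\nu_*}|\geq R^{-3}/C\quad\text{for }\nu\neq\nu_* .
\end{equation}
If $r_\nu\leq k^{2/3}$, then $\nu$ divides one of at most $3k^{2/3}$ integers in $[1,3R]$. The number of divisors of an integer $x$ is $O(x^\epsilon)$ for every $\epsilon>0$, see \cite[Theorem 315]{HW}. So for large $k$ there are at most $k^{3/4}$ such $\nu$.

Let $J'$ consist of those $\nu\in J\setminus\{\nu_*\}$ for which $\nu>R$ or $r_\nu\leq k^{2/3}$. Then $|J'|\leq k+k^{3/4}$. For $\nu\in J'$ set
$$
\tau_\nu=1/\max(\sigma_\nu,k^{4/3}),\qquad A_\nu G(t)=G(t+\tau_\nu)-e^{-\tau_\nu\sigma_\nu}G(t),
$$
and let $A=\prod_{J'}A_\nu$. For large $k$ we have $\sum_{J'}\tau_\nu\leq2k^{-1/3}\leq T/2$, and therefore
\begin{equation}\label{AG}
\|AG\|_{L_2(T/4,T/2)}\leq4^k\|G\|_{L_2(0,T)}\leq e^{Ck}.
\end{equation}

For $\sigma\geq0$ the operator $A_\nu$ multiplies $e^{-t\sigma}$ by $e^{-\tau_\nu\sigma}-e^{-\tau_\nu\sigma_\nu}$. This factor has modulus at most one and vanishes at $\sigma=\sigma_\nu$. At $\sigma=\sigma_{\nu_*}$ its modulus is at least $\tau_\nu|\sigma_\nu-\sigma_{\nu_*}|/e$. The latter quantity is at least $1/(2e)$ if $\sigma_\nu\geq k^{4/3}$. For the other $\nu$, of which there are at most $k^{3/4}$, it is at least $k^{-4/3}R^{-3}/C$ by \eqref{gap}. As $\log(2e)<2$, the product of these moduli over $J'$ is at least $e^{-2k}$ for large $k$.

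The remaining terms of $AG$ have $\nu\leq R$ and $\sigma_\nu\geq9k^{4/3}$. Hence for large $k$ and $T/4\leq t\leq T/2$
$$
|AG(t)|\geq|\gamma_{\nu_*}|\big(e^{-2k-T}-Re^{-2Tk^{4/3}}\big)\geq|\gamma_{\nu_*}|e^{-3k}.
$$
By \eqref{AG} we get $|\gamma_{\nu_*}|\leq e^{Ck}$, and the sum in question has at most $k^s$ terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lower}]
We use Lemma \ref{lem cheb} with $p=1$ or with $p=C_2k$ for a large integer $C_2=C_2(d,s,T)$. Its condition on $p$ holds if $k_0$ is large, since $R\geq k$.

For $k\geq k_0$, inequality \eqref{few} follows from \eqref{cheb} with $J_0=\emptyset$, $n_0=R$ and $p=1$. For smaller $k$ it follows from the case $k=k_0$, because the product in \eqref{few} is nondecreasing in $k$.

For the first assertion take $k=\max(\lceil\Phi\rceil,k_0)$, so that $k\leq C\Phi$. We may assume that $\cE\leq1$. It suffices to split $J$ in such a way that, for $p=C_2k$, the left-hand side of \eqref{cheb} is at least $1+\sum_{J_0}|\gamma_\nu|$, for then $\cE\geq16^{-p}e^{-Ck}$.

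In cases (a) and (b) let $J_1=\{\nu\in J:\nu>R\}$ and $n_0=R$. In case (a) this set is empty, and in case (b)
$$
\sum_{\nu\in J_1}\nu/R\leq\sum_{\nu\in J_1}(\nu/R)^d\leq Wk^{-sd}\leq k .
$$
In both cases $|J_1|\leq k$ and $\prod_{J_1}(R/\nu)\geq e^{-k}$. So the left-hand side of \eqref{cheb} is at least $(2e)^{-1}(c/e)^{2k}e^{cC_2k}$, while $\sum_{J_0}|\gamma_\nu|\leq e^{C_1k}$ by Lemma \ref{lem coarse}. A large $C_2$ gives what we need.

In case (c) let $J_1=\emptyset$ and $n_0=\max(n,R)$. Since $k\geq\Phi\geq B$, we have $kR/n_0=\min(k^{s+1}/n,k)\geq B$. So the left-hand side of \eqref{cheb} is at least $(2e)^{-1}e^{cC_2B}$, which exceeds $1+e^B$ for large $C_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} R.P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{Ch} S.A. Chin, Multi-product splitting and Runge--Kutta--Nystr\"om integrators, \emph{Celest. Mech. Dyn. Astron.} 106 (2010), 391--406.

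\bibitem{FT} C. Foias and R. Temam, Gevrey class regularity for the solutions of the Navier--Stokes equations, \emph{J. Funct. Anal.} 87 (1989), 359--369.

\bibitem{GG} M. Gerencs\'er and I. Gy\"ongy, Finite difference schemes for stochastic partial differential equations in Sobolev spaces, arXiv:1308.4614.

\bibitem{G} I. Gy\"ongy, On stochastic finite difference schemes, arXiv:1309.7610.

\bibitem{GK} I. Gy\"ongy and N. Krylov, Accelerated finite difference schemes for linear stochastic partial differential equations in the whole space, \emph{SIAM J. Math. Anal.} 42 (2010), 2275--2296.

\bibitem{GK2} I. Gy\"ongy and N. Krylov, Accelerated finite difference schemes for second order degenerate elliptic and parabolic problems in the whole space, \emph{Math. Comp.} 80 (2011), 1431--1458.

\bibitem{GM} I. Gy\"ongy and A. Millet, Accelerated finite elements schemes for parabolic stochastic partial differential equations, arXiv:1812.02225.

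\bibitem{H} E.J. Hall, Accelerated spatial approximations for time discretized stochastic partial differential equations, arXiv:1201.5769.

\bibitem{HW} G.H. Hardy and E.M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{Kr} N.V. Krylov, An analytic approach to SPDEs, in \emph{Stochastic Partial Differential Equations: Six Perspectives}, Math. Surveys Monogr. 64, AMS, 1999, 185--242.

\bibitem{LP} V. Lemaire and G. Pag\`es, Multilevel Richardson--Romberg extrapolation, arXiv:1401.1177.

\bibitem{LKW} G.H. Low, V. Kliuchnikov and N. Wiebe, Well-conditioned multiproduct Hamiltonian simulation, arXiv:1907.11679.

\bibitem{LW} Q. L\"u and Y. Wang, Null controllability of a stochastic parabolic equation with a space-dependent analytic noise coefficient, arXiv:2609.28937.

\bibitem{O} C.J. Oates, T. Karvonen, A.L. Teckentrup, M. Strocchi and S.A. Niederer, Probabilistic Richardson extrapolation, arXiv:2401.07562.

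\bibitem{PTK} R.B. Platte, L.N. Trefethen and A.B.J. Kuijlaars, Impossibility of fast stable approximation of analytic functions from equispaced samples, \emph{SIAM Rev.} 53 (2011), 308--318.

\bibitem{Ri} L.F. Richardson, The approximate arithmetical solution by finite differences of physical problems involving differential equations, with an application to the stresses in a masonry dam, \emph{Philos. Trans. Roy. Soc. London Ser. A} 210 (1911), 307--357.

\bibitem{R} B.L. Rozovskii, \emph{Stochastic Evolution Systems}, Kluwer, Dordrecht, 1990.

\bibitem{Y} H. Yoo, Semi-discretization of stochastic partial differential equations on $\bR^1$ by a finite-difference method, \emph{Math. Comp.} 69 (2000), 653--666.

\end{thebibliography}

\end{document}
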